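\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Oh}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\BS}{\mathbf{BS}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\mah}{\mathfrak m}

\begin{document}
\title{On the Growth of the Horocyclic Subgroup\\ in Baumslag-Solitar Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p<q$ be coprime positive integers and let $d\ge1$. We determine the exponential growth rate of the horocyclic subgroup of $\BS(dp,dq)$ in the standard word metric. It is an algebraic number, obtained from an explicit matrix. For $p=1$ the growth series of this subgroup is known to be rational, and the case $p>1$ was open. We prove that the series is not rational for $\BS(2,3)$ and, for each $d$, for all but finitely many pairs $1<p<q$. The reason is that the growth rate fails to be a weak Perron number.
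\end{abstract}

\section{Introduction}

Let $1\le p<q$ be coprime and let $d\ge 1$. We consider the group
\[ \BS(dp,dq)=\langle a,t\mid ta^{dp}t^{-1}=a^{dq}\rangle \]
and its \emph{horocyclic subgroup} $\langle a\rangle$. If $\|N\|$ denotes the geodesic length of $a^N$ over $a^{\pm1},t^{\pm1}$, then the growth series of this subgroup is
\[ G(z)=\sum_{N\in\Z}z^{\|N\|}. \]

Grigorchuk and de la Harpe \cite{gh} asked for the growth series of the non-solvable Baumslag-Solitar groups. Freden, Knudson and Schofield \cite{fks} singled out $G$ as the key to that problem. They proved that $G$ is rational for $p=1$. For $p>1$ they showed that $\langle a\rangle$ has no context-free geodesic combing. This does not decide rationality. Computational studies of $G$ can be found in \cite{fks,wong}. To our knowledge, neither the growth rate nor the rationality of $G$ has been determined for any group with $p>1$.

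Our starting point is the dynamic programming method of Diekert and Laun \cite{dl}. They read a horocyclic word as a string of digits and keep a table of geodesic lengths, indexed by the carry. Only the differences between nearby entries matter, and these are bounded. So a finite control suffices for all $p$ and $q$. However, for $p>1$ a finite control cannot test whether the word is horocyclic \cite[Rem.~4.8]{dl}. For a string of $k$ digits this test is a congruence modulo $p^k$.

We turn their table into a transfer matrix, and we prove that the congruence costs a factor $p^{-k}$, up to subexponential terms. This gives the growth rate for all parameters (Theorem~\ref{thm:rate}). For $\BS(2,3)$ it is the root $1.1696\ldots$ of
\[ 4y^9-2y^7-2y^6-3y^4-2y^3+y^2+y+1. \]
The factor $p^{-k}$ produces denominators, whereas the growth rate of a rational series is an algebraic integer. This leads to our main result, Theorem~\ref{thm:main}: the series $G$ is irrational for $\BS(2,3)$ and, for each $d$, for all but finitely many pairs with $p>1$. We do not settle the remaining pairs, nor the growth series of the whole group.

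The estimate behind the factor $p^{-k}$ is a non-archimedean analogue of Shmerkin's theorem \cite{shm} on self-similar measures. We prove it in full. The idea that the entropy hidden in overlaps must smooth the later digits is due to Hochman \cite{hoc}. Jordan and Rapaport \cite{jr} extended it to ergodic measures on the real line.

\section{Notation and preliminaries}

The radius of convergence of $G$ is $z_0$, and $y=1/z_0$ is the \emph{growth rate}. A string $\beta\in\Z^k$ has the \emph{weight} $\sum|\beta_i|$ and the \emph{value}
\[ \val(\beta)=\sum_{i=1}^k\beta_ip^{i-1}q^{k-i}. \]
Let $w_k(N)$ be the least weight of a string of length $k$ and value $N$. For $0<x<1$ we put $E=E(x)=(1+x)/(1-x)$ and
\[ W_k(x)=\sum_{N\in\Z}x^{w_k(N)},\qquad Z_k(r,x)=\sum_{N\equiv r\bmod p^k}x^{w_k(N)}. \]
We use the following observations.
\begin{enumerate}[1.)]
\item If $\beta,\beta'$ have lengths $k,l$, then $\val(\beta\beta')=q^l\val(\beta)+p^k\val(\beta')$.
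\item A string of least weight has $|\beta_i|<q$ for $i\ge2$, because $\pm q$ at position $i$ can be traded for $\pm p$ at position $i-1$.
\item If all $|\beta_i|<q$, then $|\val(\beta)|<q^{k+1}$.
\item There is a constant $C_0$ with $w_k(N)\le C_0k$ for $0\le N<q^k$. Indeed, choose $\beta_k,\dots,\beta_2\in[0,q)$ to match $N$ modulo $q^{k-1}$. Then $\beta_1$ is bounded.
\end{enumerate}
By 1.) we have $W_{k+l}\le W_kW_l$. So the limit
\[ \Lambda(x)=\lim_k W_k(x)^{1/k}=\inf_k W_k(x)^{1/k} \]
exists, and 2.)--4.) give $\max(1,qx^{C_0})\le\Lambda(x)\le\min(q,E)$. The function $\log\Lambda$ is nondecreasing and convex in $\log x$. In particular, it is continuous.

\begin{lemma}\label{lem:radius}
The series $\sum_{k\ge0}z^{2k}Z_k(0,z^d)$, where $Z_0=1$, has radius of convergence $z_0$.
\end{lemma}

\begin{proof}
By \cite[Lemma~4.1]{dl}, every $a^N$ has a geodesic of the form
\[ t^ka^{\alpha_0}t^{-1}a^{\alpha_1}\cdots t^{-1}a^{\alpha_k}. \]
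By Britton's lemma, such a word represents $a^N$ if and only if there are integers $\mu_0=0,\mu_1,\dots,\mu_k$ with $N=dq\mu_k+\alpha_k$ and $\alpha_{i-1}=d\beta_i$, where $\beta_i=p\mu_i-q\mu_{i-1}$. The strings $\beta$ that arise are those whose value is divisible by $p^k$, and then $\val(\beta)=p^k\mu_k$. Hence
\[ \|N\|=\min_{k,\mu}\bigl(2k+d\,w_k(p^k\mu)+|N-dq\mu|\bigr), \]
where $\mu=0$ if $k=0$. The generating function of the bracket over all $(N,k,\mu)$ is $E(z)$ times our series. For fixed $N$, only $\Oh(n^2)$ pairs $(k,\mu)$ give the bracket the value $n$. So the radii agree.
\end{proof}

A \emph{weak Perron number} is a positive algebraic integer which has no conjugate of larger modulus. Fatou's lemma says that a rational power series with integer coefficients can be written in lowest terms with a denominator in $1+z\Z[z]$. If $G$ is rational, then $z_0$ is a pole of least modulus, and its conjugates are poles, too. We obtain:

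\begin{lemma}\label{lem:perron}
If $G$ is rational, then $y$ is a weak Perron number.
\end{lemma}

\section{Tables of carries}

A \emph{table} is a function $f:\Z\to\N$ whose differences $D_\mu=f(\mu+1)-f(\mu)$ satisfy
\[ |D_\mu|\le p\quad\text{and}\quad D_\mu-D_{\mu-1}\ge-2(q-p). \]
One round of dynamic programming replaces $f$ by
\[ F=\min_\mu V_\mu,\quad\text{where } V_\mu(s)=f(\mu)+|s-q\mu|. \]
The difference $V_{\mu+1}-V_\mu$ changes sign only at the \emph{peak} $c_\mu=q\mu+(q+D_\mu)/2$, which lies between $q\mu$ and $q\mu+q$. Therefore
\begin{equation}\label{eq:peaks}
F=V_\mu\text{ on }[c_{\mu-1},c_\mu],\qquad c_\mu-c_{\mu-1}\ge p.
\end{equation}

\begin{lemma}\label{lem:table}
For all $k\ge1$ and $\rho\in\Z$, the function $f(\mu)=w_k(\rho+p^k\mu)$ is a table, and $F(n)=w_{k+1}(q\rho+p^kn)$.
\end{lemma}

\begin{proof}
The formula for $F$ follows by splitting off the last digit. The function $|\rho+p\mu|$ is a table, and $F$ is $1$-Lipschitz. By induction it remains to show, for a table $f$, that
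\[ 2F(n)\le F(n-p)+F(n+p)+2(q-p). \]
By \eqref{eq:peaks} we can write $F(n-p)=V_\mu(n-p)$ and $F(n+p)=V_{\mu+j}(n+p)$ with $0\le j\le2$. For $j=0$ use the convexity of $V_\mu$. For $j=1$ use $2F\le V_\mu+V_{\mu+1}$ and
\[ |s|+|s-q|\le|s+p-q|+|s-p|+2(q-p),\qquad s=n-q\mu. \]
For $j=2$ use $F\le V_{\mu+1}$, the bound $2f(\mu+1)\le f(\mu)+f(\mu+2)+2(q-p)$, and $2|s|\le|s+q-p|+|s-q+p|$ with $s=n-q(\mu+1)$.
\end{proof}

We use row vectors indexed by $-p,\dots,p$, with unit vectors $[D]$. Put
\[ \langle i,j\rangle=x^{\min(i,j)}[j-i],\qquad e_k=\sum_{N\in\Z}\langle w_k(N),w_k(N+p^k)\rangle. \]
We define a matrix $M(x)$ over $\Z[x]$. With $c=(q+D)/2$, $l=\max(0,-D)$ and $r=\max(0,D)$, its row $D$ is
\begin{multline}\label{eq:row}
\sum_{0\le n<c}\langle l+n,\,l+n+p\rangle+\sum_{c\le n<q}\langle r+q-n,\,r+|n+p-q|\rangle\\
+\sum_{c-p<n<c}\Bigl(\langle l+|n|,\,r+|n+p-q|\rangle-\langle l+|n|,\,l+|n+p|\rangle\Bigr).
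\end{multline}

\begin{proposition}\label{prop:matrix}
We have $e_{k+1}=e_kM(x)$, and $\Lambda(x)$ is an eigenvalue of $M(x)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:table}, $e_{k+1}$ is the sum of $\langle F(n),F(n+p)\rangle$ over $\rho\bmod p^k$ and $n\in\Z$. For $c_{\nu-1}\le n<c_\nu$, first replace this term by $\langle V_\nu(n),V_\nu(n+p)\rangle$. The range $q\mu\le n<q\mu+q$ then gives the first two sums in \eqref{eq:row} for $D=D_\mu$, multiplied by $x^{\min(f(\mu),f(\mu+1))}$. The replacement needs a correction only if $c_\mu-p<n<c_\mu$ for some $\mu$. In that case \eqref{eq:peaks} gives $\nu=\mu$ and $F(n+p)=V_{\mu+1}(n+p)$. The corrections form the third sum.

Since $W_k$ is a fixed linear form in $e_k$, the series $\sum_kW_ks^k$ is rational in $s$, and its poles are reciprocals of eigenvalues. Its coefficients are positive, so $1/\Lambda(x)$ is a pole.
\end{proof}

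\section{Digit strings in a residue class}

In this section $1<P<Q$ are coprime, and values of strings are formed with $P,Q$ in place of $p,q$.

\begin{proposition}\label{prop:class}
Let $K\in\N$, and let $\omega\ge0$ be a function on the integers in $[-KQ,KQ)$. As $J\to\infty$ we have, uniformly in $r$,
\[ \sum_{\val(b_1\cdots b_J)\equiv r\bmod P^J}\ \prod_{j=1}^J\omega(b_j)\le e^{o(J)}\Bigl(2K\max\Bigl(\frac1P\sum_b\omega(b),\ \max_b\omega(b)\Bigr)\Bigr)^J. \]
\end{proposition}

The proof needs a lemma on stationary processes. Let $(b_i)_{i\in\Z}$ be stationary with values in $\{0,\dots,Q-1\}$ and entropy rate $h$. We write $H$ for entropy, $I$ for mutual information, and $\cF_s=\sigma(b_i:i<s)$. Recall that
\begin{equation}\label{eq:info}
H(b_{[0,n)}\mid\cF_0)=nh,\qquad I(\cF_0;b_{[0,n)})=o(n).
\end{equation}
Put $\lambda=P/Q$ and $S_n=\sum_{0\le i<n}b_i\lambda^i$. The integer $Q^{n-1}S_n$ lies in $[0,nQ^n)$. It determines the digits, as one sees by repeated reduction modulo $Q$.

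Let $R$ be a divisor of $P$ which is coprime to $P/R$. The sequence $H(b_{[0,n)}\mid S_n\bmod R^n)$ is subadditive. Indeed, the residue of a whole string and the digits of a prefix determine the residue of the remaining suffix. Hence
\[ \alpha_R=\lim_n\tfrac1nH(S_n\bmod R^n) \]
exists. By \eqref{eq:info}, conditioning on $\cF_0$ does not change this limit.

\begin{lemma}\label{lem:entropy}
If the process is ergodic and $\alpha_R<h$, then $\alpha_R=\log R$.
\end{lemma}

\begin{proof}
We use induction on the number of primes $\ell\mid R$. The case $R=1$ is trivial. Let $A=\prod_{\ell\mid R}\Z_\ell$, so that $\lambda^jA=R^jA$. For $s\le j$ and a character $\psi$ of $\prod_{\ell\mid R}\Q_\ell$ define
\begin{gather*}
T_s=\sum_{i\ge s}b_i\lambda^i,\qquad \cG_{s,j}=\cF_s\vee\sigma(T_s\bmod\lambda^jA),\\
\Phi_{s,j}(\psi)=\bigl|\Ex[\psi(T_s)\mid\cG_{s,j}]\bigr|.
\end{gather*}
The last quantity depends only on the restriction of $\psi$ to $\lambda^jA$, for which there are countably many choices. Since $T_{s-1}-T_s$ is $\cF_s$-measurable, we have $\cG_{s-1,j}\subseteq\cG_{s,j}$ and $\Phi_{s-1,j}\le\Ex[\Phi_{s,j}\mid\cG_{s-1,j}]$. This bounded backward submartingale has an $L^1$-limit $\Phi_j(\psi)$ as $s\to-\infty$, which is measurable for every $\cG_{s,j}$. Let $\cE_j^\ell$ be the event that $\Phi_j(\psi)=0$ for all $\psi$ which are nontrivial on $\lambda^{j+1}\Z_\ell$.

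\medskip\noindent\emph{1.) Some $\cE_0^\ell$ has positive probability.}
Assume the contrary. Fix an integer $C\ge2$ such that $S_n\bmod R^{Cn}$ determines $b_{[0,n)}$ for all $n$. For $n\le j<Cn$ let
\[ \cC_j=\cF_0\vee\sigma(S_n\bmod\lambda^jA,\ T_n\bmod\lambda^jA). \]
Then $\cG_{0,j}\subseteq\cC_j\subseteq\cG_{n,j}$. We condition further on $b_{[n,Cn)}$ and apply the chain rule:
\begin{align}
\sum_{n\le j<Cn}H(S_n\bmod R^{j+1}\mid\cC_j)&\ge H(b_{[0,n)}\mid\cF_0,\,b_{[n,Cn)},\,S_n\bmod R^n)\notag\\
&\ge Cnh-H(b_{[n,Cn)})-H(S_n\bmod R^n)\notag\\
&=(h-\alpha_R)n-o(n).\label{eq:split}
\end{align}
We show that this sum is $o(n)$.

Fix $\psi$, trivial on $\lambda^rA$ with $r\ge1$, and put $\psi_j(v)=\psi(\lambda^{-j}v)$. Let
\begin{gather*}
X=\Ex[\psi_j(S_n)\mid\cC_j],\qquad Y=\Ex[\psi_j(T_n)\mid\cG_{n,j}],\\
Y'=\Ex[\psi_j(T_n)\mid T_n\bmod\lambda^jA].
\end{gather*}
Pinsker's inequality gives
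\[ (\Ex|Y-Y'|)^2\le2I(\cF_n;\,T_n\bmod\lambda^{j+r}A\mid T_n\bmod\lambda^jA). \]
The sum of the right sides over $j$ is at most $2rI(\cF_n;b_{[n,Cn+r)})=o(n)$. As $T_0=S_n+T_n$ and $Y'$ is $\cC_j$-measurable,
\[ \Ex\Phi_{0,j}(\psi_j)\le\Ex\bigl|\Ex[\psi_j(S_n)Y\mid\cC_j]\bigr|\le\Ex|XY|+2\Ex|Y-Y'|. \]
By stationarity $|Y|$ has the law of $\Phi_{n-j,0}(\psi)$, and so
\begin{equation}\label{eq:gain}
\Ex\bigl[|Y|(1-|X|)\bigr]\le\Ex\Phi_{n-j,0}(\psi)-\Ex\Phi_{-j,0}(\psi)+2\Ex|Y-Y'|.
\end{equation}
Now choose $j$ uniformly from $[n,Cn)$. The mean of the right side tends to $0$ as $n\to\infty$.

Let $\gamma>0$. By our assumption there are $\kappa>0$ and a finite set $\Psi$ of characters such that the following holds with probability at least $1-\gamma$: for each $\ell$, some $\psi\in\Psi$ is nontrivial on $\lambda\Z_\ell$ and has $\Phi_0(\psi)>2\kappa$. For large $n$ the same holds with $|Y|>\kappa$ in place of the last condition, with probability at least $1-2\gamma$. By \eqref{eq:gain} it holds with $|X|\ge1-o(1)$, with probability at least $1-3\gamma$.

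On this last event take two independent copies of $S_n$, given $\cC_j$. Their difference is $\lambda^jv$ with $v\in A$. A character has finitely many values on $A$. So with conditional probability $1-o(1)$ the selected characters satisfy $\psi(v)=1$. Then they are trivial on the closure $vA$ of $v\Z$. Thus $vA$ contains none of the groups $\lambda\Z_\ell$, which forces $v\in\lambda A$. Hence $S_n\bmod R^{j+1}$ has conditional entropy $o(1)$ on this event. The sum in \eqref{eq:split} is therefore at most $3\gamma Cn\log R+o(n)$. For small $\gamma$ this is a contradiction.

\medskip\noindent\emph{2.) For this $\ell$, almost surely $\Phi_0(\psi)=0$ whenever $\psi$ is nontrivial on $\Z_\ell$.}
Let $\chi$ run over extensions of the $R$ characters of $\lambda^jA/\lambda^{j+1}A$. Expanding the indicator functions of the cosets in these characters yields
\[ \Ex[\Phi_{s,j+1}(\psi)\mid\cG_{s,j}]\le\sum_\chi\Phi_{s,j}(\psi\chi). \]
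Integrate over $\cE_j^\ell$ and let $s\to-\infty$. We find that on $\cE^\ell_j$ we have $\Phi_{j+1}(\psi)=0$ for all $\psi$ which are nontrivial on $\lambda^{j+1}\Z_\ell$. In particular, $\cE_j^\ell$ is contained in its shift $\cE_{j+1}^\ell$, up to a null set. By ergodicity it has probability $1$. The case $j=-1$ gives the claim.

\medskip\noindent\emph{3.) The induction step.}
Write $R=R_\ell R'$, where $R_\ell$ is the $\ell$-part, and fix $r\ge1$. Given $\cG_{s,0}$, the law of $T_s\bmod\lambda^rA$ lives on a coset of $\Z/R_\ell^r\times\Z/R'^r$. By 2.) it becomes invariant under the first factor as $s\to-\infty$. Since $\cG_{s,0}\subseteq\cF_0$, we get
\[ H(T_s\bmod\lambda^rA\mid\cG_{s,0})\ge r\log R_\ell+H(S_r\bmod R'^r\mid\cF_0)-o(1). \]
The left side is $u(r-s)-u(-s)$, where $u(n)=H(S_n\bmod R^n\mid\cF_0)$. Its Ces\`aro limit is $r\alpha_R$. Letting $r\to\infty$ gives $\alpha_R\ge\log R_\ell+\alpha_{R'}$. Finally, $\alpha_{R'}\le\alpha_R<h$, so $\alpha_{R'}=\log R'$ by induction.
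\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
Write $b_j=b_j'+Qc_j$ with $0\le b_j'<Q$. There are $(2K)^J$ strings $(c_j)$, and each of them only shifts $r$. Replace $\omega$ by its maximum over each class modulo $Q$. So it suffices to treat digits in $[0,Q)$, without the factor $2K$. By continuity we may assume $\omega>0$.

For a law $\nu$ on digit sequences put $\varphi_n(\nu)=H(b_{[0,n)}\mid S_n\bmod P^n)$. This is continuous and concave in $\nu$. On stationary laws, $\varphi=\inf_n\varphi_n/n=h-\alpha_P$ is affine and upper semicontinuous.

Let $\Sigma_J$ be the sum in the proposition, for the worst $r$. Choose one of its strings at random, in proportion to its term. Then
\[ \log\Sigma_J=H(b_1\cdots b_J)+\sum_j\Ex\log\omega(b_j). \]
Cut the string into blocks of length $n$. The value of a block modulo $P^n$ is determined by $r$ and the earlier digits. Use the chain rule, average over the $n$ offsets, and apply concavity. Along a subsequence which realizes the upper limit, the averaged shifts of our random string converge to a stationary law $\nu$, and we obtain
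\[ \limsup_J\tfrac1J\log\Sigma_J\le\tfrac1n\varphi_n(\nu)+\Ex_\nu\log\omega(b_0)\quad\text{for all }n. \]
So the upper limit is at most the maximum of $\varphi+\Ex\log\omega(b_0)$ over all stationary laws. This maximum is attained at an extreme point, that is, at an ergodic law. If $\varphi=0$ there, the maximum is at most $\log\max\omega$. Otherwise $\varphi=h-\log P$ by Lemma~\ref{lem:entropy}, and we use $h+\Ex\log\omega(b_0)\le\log\sum_b\omega(b)$.
\end{proof}

\section{The growth rate}

\begin{theorem}\label{thm:rate}
The radius $z_0$ is the unique solution in $(0,1)$ of $z^2\Lambda(z^d)=p$. In particular, $z_0$ is algebraic: it is a zero of $\det\bigl(1-z^2M(z^d)/p\bigr)$.
\end{theorem}

\begin{proof}
The function $z^2\Lambda(z^d)$ increases continuously from $0$ to $q$. By Lemma~\ref{lem:radius} and Proposition~\ref{prop:matrix} it is enough to prove
\[ \limsup_kZ_k(0,x)^{1/k}=\max(\Lambda(x)/p,\,1). \]
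This is clear for $p=1$, so let $p>1$. We omit $x$ from the notation. We group the digits into blocks of length $L$ and put $P=p^L$, $Q=q^L$.

\medskip\noindent\emph{1.) The upper bound.}
A string of least weight consists of $1$ to $L$ initial digits, followed by $J$ blocks whose values lie in $(-qQ,qQ)$. The initial digits contribute a factor at most $E^L$. Once they are fixed, the congruence modulo $p^k$ prescribes the value of the rest modulo $P^J$. Apply Proposition~\ref{prop:class} with $K=q$ and $\omega=x^{w_L}$, and let $L\to\infty$. This gives
\begin{equation}\label{eq:upper}
\max_rZ_k(r)\le e^{o(k)}\max(\Lambda/p,1)^k.
\end{equation}
As $Z_k(0)\ge1$, we may now assume $\Lambda>p$. Fix $1<\theta<\Lambda/p$.

\medskip\noindent\emph{2.) Most residues are good.}
Choose $r_1,\dots,r_L\in[0,p)$ independently and uniformly. Then $r=\val(r_1\cdots r_L)$ is uniform modulo $P$. The mean of $Z_L(r)$ is $W_L/P\ge(\Lambda/p)^L$. By \eqref{eq:upper}, half of the mean is exceeded with probability at least $e^{-o(L)}$. Changing one $r_i$ changes $\log Z_L(r)$ by at most $p\log(1/x)$. By the bounded differences inequality \cite{mcd}, a deviation of $\log Z_L(r)$ from its mean by any fixed multiple of $L$ is exponentially unlikely. So this mean is at least $L\log(\Lambda/p)-o(L)$. Call $r$ \emph{good} if $Z_L(r)\ge\theta^L+1$, and \emph{bad} otherwise. It follows that the fraction of bad residues is at most $e^{-cL}$, for some $c>0$ and all large $L$.

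Let $K=C_1L$ with a large integer constant $C_1$. If $|b|\ge KQ$, then $w_L(b)\ge K$. These $b$ contribute at most $x^{K/2}E(\sqrt x)^L\le1$ to $W_L$.

\medskip\noindent\emph{3.) The lower bound.}
We define a probability distribution $\tau$ on each class modulo $P$. On a good class it is proportional to $x^{w_L(b)}$, for $|b|<KQ$. On a bad class it is uniform on the members in $[0,Q)$. On the support of $\tau$ we have
\begin{equation}\label{eq:ratio}
x^{w_L(b)}/\tau(b)\ge\theta^L\ \text{ if $b$ is good},\qquad x^{w_L(b)}/\tau(b)\ge x^{C_0L}\ \text{ if $b$ is bad}.
\end{equation}
The condition $\val(b_1\cdots b_J)\equiv0\bmod P^J$ prescribes each $b_j$ modulo $P$ in terms of the earlier ones. Hence $\prod\tau(b_j)$ is a probability distribution on its solutions. Let $B$ be the number of bad $b_j$.

Put $\gamma=\min(e^c,q/p)>1$. Let $\omega=\gamma^L\tau$ on bad classes and $\omega=\tau$ on good ones. Then $\sum\omega/P\le2$ and $\max\omega\le2$. Proposition~\ref{prop:class} gives $\Ex\gamma^{LB}\le e^{o(J)}(4K)^J$. By Jensen's inequality,
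\[ \Ex B\le(\delta+o(1))J,\qquad\text{where }\delta=\frac{\log(4K)}{L\log\gamma}. \]
Each integer is the value of at most $(2K)^J$ of our strings, because $b_j$ is determined modulo $Q$ by the value and the later digits. Thus
\[ Z_{LJ}(0)\ge(2K)^{-J}\,\Ex\prod_j\frac{x^{w_L(b_j)}}{\tau(b_j)}. \]
By \eqref{eq:ratio} and Jensen's inequality,
\[ \liminf_J\frac{\log Z_{LJ}(0)}{LJ}\ge(1-\delta)\log\theta+\delta C_0\log x-\frac{\log(2K)}L. \]
Let $L\to\infty$, so that $\delta\to0$, and then let $\theta\to\Lambda/p$.
\end{proof}

\section{Irrationality when $p>1$}

\begin{theorem}\label{thm:main}
The growth series of the horocyclic subgroup of $\BS(2,3)$ is not rational. For each $d\ge1$, the same holds for $\BS(dp,dq)$ for all but finitely many coprime pairs $1<p<q$.
\end{theorem}

The proof is completed in Section~\ref{sec:end}. From now on $d$ is fixed, constants may depend on $d$, and $x=z^d$. For an algebraic integer $y$ with conjugates $y_i$, let $\mah(y)=\sum_i\log\max(1,|y_i|)$ be its logarithmic Mahler measure. We use three classical results. In the first two, $y>1$ is an algebraic integer of degree $n$.
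\begin{enumerate}[1.)]
\item (Dobrowolski \cite{dob}) We have $\mah(y)\ge c/(\log2n)^3$ with an absolute constant $c>0$.
\item (Smyth \cite{smy}) If $1/y$ is not conjugate to $y$, then $\mah(y)\ge\log1.32$.
\item (Cantor \cite{can}) A quotient of two bounded holomorphic functions on the unit disc is rational if it has a Taylor series at $0$ with integer coefficients.
\end{enumerate}

\subsection{The case $q<3p$}

\begin{lemma}\label{lem:near}
If $q<3p$ and $y$ is a weak Perron number, then $\mah(y)=\Oh(p^{-1/6})$.
\end{lemma}

\begin{proof}
We may assume that $p$ is large. Put $\varepsilon=(q-p)/p$ and $m=(q-p)/2$. We have to sum $\log(1/|z|)$ over the conjugates $z$ of $z_0$ in the unit disc. They are zeros of $\det(1-X)$, where $X=z^2M(x)/p$. Each summand is at most $\log y$. The convex function $s\mapsto\log\Lambda(e^{-s})$ is at most $\log q$, it is at most $\log(p/2)$ for $s\ge8/p$, and it is at least $\log p$ at $s=d\log y$. Hence
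\begin{equation}\label{eq:house}
\log y=\Oh(\varepsilon/p).
\end{equation}

\noindent\emph{1.) There are $\Oh(p)$ zeros in the unit disc.}
Each row \eqref{eq:row} consists of $\Oh(p)$ signed monomials of degree $\Oh(p)$, and each exponent occurs $\Oh(1)$ times. By Parseval's identity, the squared Hilbert--Schmidt norm $\|X\|_2^2$ has mean $\Oh(1)$ on the circle $|z|=e^{1/p}$. The trace of $X$ has mean $0$ there, and
\[ \log|\det(1-X)|\le-\operatorname{Re}\operatorname{tr}X+\tfrac12\|X\|_2^2. \]
The claim follows from Jensen's formula.

\medskip\noindent\emph{2.) A decomposition of $M$.}
For $x\ne0$ we \emph{balance} $M$ by conjugating it with the diagonal matrix $(x^{|D|/2})$. A term $\langle i,j\rangle$ in row $D$ then has the coefficient $x^{(i+j-|D|)/2}$. These exponents are nonnegative and $\Oh(p)$. We distribute the terms of \eqref{eq:row} over four matrices.
\begin{itemize}
\item $M_1$ takes the positive terms of the third sum with $0\le n\le q-p$. A row has at most $\min(p,q-p+1)$ of them, each with coefficient $x^m$.
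\item $M_2$ takes the other positive terms of the third sum. As $m\le c\le q-m$, a row has at most $p-m$ of them. They form geometric sums in the columns $D\pm(q-p)$.
\item $M_3$ takes the terms of the second sum with $n\ge q-p$, and the negative terms with $n<0$. Their coefficients are $x^{(p+D)/2}$ and $-x^{(p-D)/2}$. For either kind, the rows which contribute to a given column form an interval.
\item $M_4$ takes the rest. These terms form geometric sums in the columns $\pm p$.
\end{itemize}
A row of $M_1+M_3$ is a sum of at most three \emph{runs}. A run has a constant coefficient on a progression of columns with difference $2$. Below we use the $\ell^1$-norm on row vectors and its operator norm.

\medskip\noindent\emph{3.) Zeros with $|1-x|\ge p^{-1/2}$.}
Let $|z|<1$ and $vM=\xi v$ in balanced form, with $\xi=p/z^2$ and $\|v\|=1$. Geometric sums in $x$ are $\Oh(p^{1/2})$. So $v''=v(M_2+M_4)/\xi$ has norm $\Oh(p^{-1/2})$, and $\|v''M_3\|=\Oh(p^{1/2})$. The vector $v'=v-v''=v(M_1+M_3)/\xi$, extended by zeros, satisfies $\sum_D|v'(D+2)-v'(D)|=\Oh(1/p)$. Summation by parts over each parity class of $D$ shows that every entry of $v'M_3$ is $\Oh(p^{-1/2})$. Altogether,
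\[ p\le|\xi|\le\min(p,q-p+1)\,|x|^m+\Oh(p^{1/2}). \]
This forces $m\ge p/4$ and $\log(1/|z|)=\Oh(p^{-3/2})$. By 1.), these zeros contribute $\Oh(p^{-1/2})$ to $\mah(y)$.

\medskip\noindent\emph{4.) Zeros with $|1-x|<p^{-1/2}$.}
Let $c_1,c_2>0$ be small constants. Cut the columns into intervals of length $\lceil c_1\varepsilon p\rceil$. From each run keep the intervals in which it fills a whole parity class. Let $B$ consist of these terms and $M_4$, and let $S=M-B$. Then $B$ has rank $\Oh(1/\varepsilon)$, and a row of $S$ has at most $p-m+6c_1\varepsilon p$ terms. On the disc $|z|\le\rho=1+c_2\varepsilon/p$ we therefore have $\|z^2S/p\|\le1-\varepsilon/4$ in balanced form. So
\[ g(z)=\frac{\det(1-X)}{\det(1-z^2S/p)}=\det\bigl(1-(1-z^2S/p)^{-1}z^2B/p\bigr) \]
is holomorphic on this disc, and the bound on the rank gives $\log|g|\le\Oh(\varepsilon^{-2})$.

Let $z_1=(1-p^{-1/2})\zeta$ with $\zeta^d=1$. Before balancing, each exponent occurs $\Oh(1)$ times in a row. In that form $S$ and $B$ have norm $\Oh(p^{1/2})$ at $z_1$. Hence $\log|g(z_1)|\ge-\Oh(1/\varepsilon)$. The Poisson--Jensen formula yields
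\[ \sum_{g(z)=0,\ |z|<\rho}\log\Bigl(1+\frac{(\rho^2-|z_1|^2)(\rho^2-|z|^2)}{\rho^2|z-z_1|^2}\Bigr)=\Oh(\varepsilon^{-2}). \]
Each zero under consideration is within $\Oh(p^{-1/2})$ of one of the $d$ points $z_1$. Its term is at least a constant times $\varepsilon p^{-1/2}$. So there are $\Oh(\varepsilon^{-3}p^{1/2})$ such zeros. By 1.) and \eqref{eq:house}, they contribute
\[ \Oh\bigl(\min(\varepsilon,\ \varepsilon^{-2}p^{-1/2})\bigr)=\Oh(p^{-1/6}).\qedhere \]
\end{proof}

\subsection{The case $q\ge3p$}

Here the recursion has dimension at most three. Let $\sigma\in\{0,1\}$ be the parity of $p+q$, and let $m=(q-p)/2$ as before. Put
\[ u=z^2,\qquad v=ux^m,\qquad E_1=\frac{2x^{1/2}}{1-x},\qquad R=1-\frac{uE}p+ux^p\Bigl(1+\frac Ep\Bigr). \]
Let $\tilde E=E$ if $\sigma=0$, and $\tilde E=vE+E_1$ if $\sigma=1$. We define
\[ \Delta(z)=\Bigl(1-\frac{uE}p\Bigr)(1-v)(1+\sigma v)+\frac{v\tilde ER}p. \]
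Only integer powers of $x$ occur, so $\Delta\in\Q(z)$.

\begin{lemma}\label{lem:far}
Let $q\ge3p$.
\begin{enumerate}[1.)]
\item We have $\Delta(z_0)=0$. For fixed $p$ and $0<x<1$, we have $\Lambda(x)\to E(x)$ as $q\to\infty$.
\item For real $z>1$ and $\kappa=-E/p>0$ we have
\[ \Delta(z)/(1+\sigma v)\le(1-v)+\kappa(u-v)<0. \]
\item If $y$ is an algebraic integer, then $\mah(y)\le\delta(p)$, where $\delta(p)$ is finite, independent of $q$, and tends to $0$ as $p\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
1.) Sum $x^{F(c_\mu)}$ over all tables of level $k$ and all their peaks. Let $B_0$ be the part from the integer peaks and $B_1$ the part from the others. We compute level $k+1$ by summing over each complete function $V_\mu$ and correcting at the peaks. This gives
\[ W_{k+1}=EW_k-EB_0-E_1B_1. \]

Give the window $[n,n+p]$ the weight $x^{(F(n)+F(n+p))/2}$. The windows of $V_\mu$ have total weight $x^{f(\mu)+p/2}(p+E)$, and their differences have the parity of $p$. Consider a peak of height $h$. As $q\ge3p$, it has distance at least $p$ from both adjacent minima. We remove the windows of the two functions $V_\mu$ which extend beyond it. Their weight is $x^{h-p/2}(E-1)$ for an integer peak and $x^{h-p/2}E_1$ otherwise. We add the windows of $F$ with the peak in their interior, each of weight $x^{h-p/2}$. For an integer peak there are $p-1$ of them, and their differences have the parity of $p$. Otherwise there are $p$, with the opposite parity.

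A window yields a peak of the next level, with its weight multiplied by $x^{q/2}$. This peak is an integer if and only if the difference has the parity of $q$. So the new values of $B_\sigma$ and $B_{1-\sigma}$ are
\[ x^m\bigl(x^p(p+E)W_k+(p-E)B_0-E_1B_1\bigr)\qquad\text{and}\qquad px^mB_1. \]
For $\sigma=0$ we have $B_1=0$ at level $1$, hence at all levels, and we drop $B_1$. Let $M'$ be the matrix of this recursion. As in Proposition~\ref{prop:matrix}, $\Lambda$ is an eigenvalue of $M'$. Expansion gives $\det(1-uM'/p)=\Delta$, so $\Delta(z_0)=0$. For $q\to\infty$ the eigenvalues tend to $E$ and $0$, and $\Lambda\ge1$.

\smallskip
2.) Write $x=e^{2s}$. Then $1/\kappa=p\tanh s\ge\tanh(ps)$, which means $x^p(\kappa-1)\le\kappa+1$. Hence $R=1+u\kappa-ux^p(\kappa-1)\ge1-u$. Moreover, $0<-\tilde E/p\le\kappa(1+\sigma v)$. Therefore
\[ \Delta/(1+\sigma v)\le(1+u\kappa)(1-v)+\kappa v(u-1)=(1-v)+\kappa(u-v). \]
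This is negative because $v>u>1$.

\smallskip
3.) We have $\Delta(0)=1$, and $\Delta$ has no pole in the open unit disc. By Jensen's formula, $\mah(y)$ is at most the mean of $\log|\Delta|$ on the unit circle. There we have $\Delta=1-z^N+\Oh(\eta+\eta^2)$, where $N\ge1$ is an integer and $\eta=1/(p|1-x|)$. So for $0<\gamma\le1$,
\[ |\Delta|\le(|1-z^N|+\gamma)(1+C\eta/\gamma)^2 \]
with an absolute constant $C$. The logarithmic mean of the first factor does not depend on $N$ and tends to $0$ with $\gamma$. For fixed $\gamma$, that of the second factor is finite and tends to $0$ as $p\to\infty$.
\end{proof}

The next proof follows Salem's argument \cite{sal} that the set of Pisot numbers is closed.

\begin{lemma}\label{lem:fixed}
For fixed $p>1$, there are only finitely many $q$ for which $y$ is an algebraic integer.
\end{lemma}

\begin{proof}
Let $q\to\infty$ through such values, with constant parity. By Lemma~\ref{lem:far} and monotonicity, $z_0$ tends to the solution $z_\infty\in(0,1)$ of $z^2E(z^d)=p$.

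The function $\prod_i(z-y_i)/(1-y_iz)$ has integer Taylor coefficients. It equals $g_1/g_2$, where $g_1$ and $g_2$ are finite Blaschke products. The zeros of $g_1$ are the $y_i$ in the open unit disc, and the zeros of $g_2$ are the $1/y_i$ in it. We have $|g_1(0)|\ge|g_2(0)|=e^{-\mah(y)}\ge e^{-\delta(p)}$. Along a subsequence, $g_1$ and $g_2$ converge locally uniformly to bounded functions which do not vanish at $0$. The quotient of the limits has integer coefficients. By Cantor's theorem it is rational.

The limit of $g_2$ vanishes at $z_\infty$. Suppose that the limit of $g_1$ does, too. By Hurwitz's theorem, some zeros $1/y_i$ of $\Delta$ then tend to $y_\infty=1/z_\infty$. Near $y_\infty$, the function $\Delta/(v(1+\sigma v))$ converges uniformly to $-(1-uE/p)+ER/p$. By Lemma~\ref{lem:far}, this limit is at most $-1-\kappa$ at $y_\infty$, a contradiction. So $z_\infty$ is a pole of the quotient. By Fatou's lemma, $y_\infty$ is an algebraic integer.

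Put $Y=y_\infty^d$. Then $py_\infty^2(Y-1)=Y+1$, and so $Y<(p+1)/(p-1)$. The series $z^2E(z^d)$ has nonnegative coefficients, so no conjugate of $z_\infty$ has smaller modulus. Hence all conjugates of $Y+1$ have modulus less than $2p/(p-1)$. For $p\ge3$, the nonzero algebraic integer $(Y+1)/p$ then has a norm of modulus less than $1$, which is impossible. For $p=2$, the equation shows that $2$ divides $Y+1$, hence $Y-1$. Therefore $(Y+1)/4$ is an algebraic integer, and we reach the same contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

The group $\BS(2,3)$ is treated in the appendix. Let $p>1$ and assume that $G$ is rational. By Lemma~\ref{lem:perron}, $y$ is a weak Perron number, and $y>1$ by Theorem~\ref{thm:rate}.

If $q<3p$, then $y$ has degree $\Oh(p^2)$ by Theorem~\ref{thm:rate}. Lemma~\ref{lem:near} and Dobrowolski's theorem show that $p$ is bounded. If $q\ge3p$, then $\Delta(z_0)=0\ne\Delta(1/z_0)$ by Lemma~\ref{lem:far}. So $1/y$ is not conjugate to $y$, and Smyth's theorem gives $\delta(p)\ge\log1.32$. Again $p$ is bounded. For each of the remaining values of $p$, Lemma~\ref{lem:fixed} leaves only finitely many $q$. \hfill$\square$

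\section*{Conclusion}

The growth rate of the horocyclic subgroup is algebraic for all the groups considered here. By Theorem~\ref{thm:main}, its growth series is irrational for a set of parameters $(dp,dq)$ of density one. For any given group, the obstruction can be tested by factoring the polynomial of Theorem~\ref{thm:rate}.

We expect that $G$ is rational only for $p=1$, but we have not excluded finitely many exceptions for each $d$. We also do not know whether $G$ can be algebraic for $p>1$. Our argument only sees the dominant singularity of $G$, so it does not decide whether the whole group $\BS(2,3)$ has rational growth.

\section*{Appendix}
\subsection*{Example: The group $\BS(2,3)$}

Let $p=2$, $q=3$ and $d=1$. Formula \eqref{eq:row} gives the following rows.
\[
\begin{array}{r|l}
D&\text{row of }M(x)\\\hline
-2&[-2]+(x+x^2)[-1]+(x-x^3)[0]\\
-1&[-2]+2x[0]\\
0&[-1]+x[0]+[1]\\
1&(x+x^2)[0]+[2]\\
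2&(x+x^2)[1]+[2]
\end{array}
\]
The substitution $N\mapsto-N-p^k$ shows that the entries of $e_k$ at $D$ and $-D$ agree. So the entries $(s_0,s_1,s_2)$ at $D=0,1,2$ evolve by
\begin{align*}
s_0'&=xs_0+(3x+x^2)s_1+(x-x^3)s_2,\\
s_1'&=s_0+(x+x^2)s_2,\\
s_2'&=s_1+s_2.
\end{align*}
The characteristic equation is
\[ \Lambda^3-(1+x)\Lambda^2-(3x+2x^2)\Lambda+2x(1+x+x^2)=0. \]
By Theorem~\ref{thm:rate} we may substitute $x=1/y$ and $\Lambda=2y^2$. We find that $y$ is a root of
\[ A(Y)=4Y^9-2Y^7-2Y^6-3Y^4-2Y^3+Y^2+Y+1. \]
We have $A(0)=1$ and $A(1)=-2$. By Descartes' rule, $A$ has exactly one root greater than $1$. So $y=1.1696\ldots$

Assume that $y$ is a weak Perron number with minimal polynomial $f$. Then $f$ is monic and divides $A$ in $\Z[Y]$. Modulo $2$ the polynomial $A$ has degree $4$, so $\deg f\le4$. Hence $|f(\pm2)|<3.2^4<105$. The numbers $A(2)=1607$ and $-A(-2)=1949$ are prime, which forces $|f(2)f(-2)|=1$. On the other hand,
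\[ |f(2)f(-2)|=\prod_i|4-y_i^2|\ge4-1.2^2>1. \]
This is a contradiction. By Lemma~\ref{lem:perron}, the horocyclic subgroup of $\BS(2,3)$ does not have a rational growth series.

\end{document}
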